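\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\title{Rationally and polynomially convex domains via handle slides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\wt}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Cieliebak and Eliashberg which
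describes the rationally and the polynomially convex domains in $\C^n$,
$n\geq 3$, up to smooth isotopy. The proof uses neither $h$-principles
nor the K\"ahler criterion for rational convexity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convex domains and their topology}
A compact set $K\subset\C^n$ is {\em polynomially convex} if for each
$z\notin K$ some polynomial $F$ satisfies $|F(z)|>\max_K|F|$. It is
{\em rationally convex} if this holds with rational functions whose
denominators have no zeros on $K$.

Domains will be compact, of codimension zero, and smoothly bounded. A
function on a domain is {\em defining} if the boundary is a regular level
set on which the function attains its maximum. As in~\cite{CE12}, strictly
plurisubharmonic functions are called {\em $J$-convex}, or {\em $i$-convex}
in $\C^n$. A {\em Stein domain} is a compact complex manifold with boundary
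which carries a defining $J$-convex function. We say that a domain has
{\em index at most $n$} if it has a defining Morse function all of whose
critical points have index $\leq n$.

Our purpose is to reprove the two main theorems of K.~Cieliebak and
Y.~Eliashberg in~\cite{CE15}.

\begin{theorem}\label{thm:rational}
For $n\geq 3$, the domains in $\C^n$ that are smoothly isotopic to
rationally convex ones are exactly those of index at most $n$.
\end{theorem}

\begin{theorem}\label{thm:polynomial}
For $n\geq 3$, the domains $W\subset\C^n$ that are smoothly isotopic to
polynomially convex ones are exactly those of index at most $n$ with
$H_n(W;G)=0$ for all abelian groups $G$.
\end{theorem}

In both theorems the necessity of the conditions is classical;
see~\cite{AN62} for the homological one.

\subsection{Sublevel sets in a Stein domain}
We obtain both existence statements from a single one. For an inclusion
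$W\subset V$ of $2n$-manifolds, consider the condition
\begin{itemize}
\item[(I)] $H_n(W;G)\to H_n(V;G)$ is injective for every local coefficient
system $G$ on~$V$.
\end{itemize}

\begin{theorem}\label{thm:sublevel}
Let $V$ be a connected Stein domain of complex dimension $n\geq 3$, and let
$W\subset\Int V$ be a domain of index at most $n$ which satisfies {\rm (I)}.
Then $W$ is isotopic in $\Int V$ to a regular sublevel set of a defining
$J$-convex function on $V$.
\end{theorem}

Theorem~\ref{thm:polynomial} is the case where $V$ is a ball. For
Theorem~\ref{thm:rational} we take a thin convex neighborhood of a ball in
$\R^n$ and remove from it the complexification of some tori
$S^1\times S^{n-2}\subset\R^n$. An explicit construction places any $W$ of
index at most $n$ in such a complement so that (I) holds.

Theorem~\ref{thm:sublevel} is proved one handle at a time. Given an
$n$-handle of $W$, condition (I) lets us slide the handles of $V$ until one
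of them is homologous to it. The last slide leaves a zigzag on the attaching
sphere, and a Legendrian with a zigzag can follow any smooth isotopy. So this
handle can be moved into place and its critical value lowered.

Because of the zigzags, the resulting domains are {\em flexible} in the sense
of~\cite{CE12}. The uniqueness theorem for flexible Stein structures, which
we use nowhere else, then also gives the refined statement
\cite[Theorem 1.7]{CE15}.

\begin{cor}\label{cor:flexible}
Suppose that a flexible Stein domain $(W,J)$ of complex dimension $n\geq 3$
has a smooth embedding $\iota_0$ into $\C^n$ for which the almost complex
structures $\iota_0^*i$ and $J$ are homotopic. Then there is an isotopy
$\iota_t$ such that $\iota_1^*i$ is Stein homotopic to $J$ and $\iota_1(W)$
is rationally convex. If $H_n(W;G)=0$ for all abelian groups $G$, one can
require polynomial convexity.
\end{cor}

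\subsection{Relation to earlier work}
The proof in~\cite{CE15} first embeds a flexible Weinstein domain
symplectically into $\C^n$. This rests on E.~Murphy's $h$-principle for loose
Legendrians~\cite{Mu12} and on the Lagrangian caps of Eliashberg and
Murphy~\cite{EMu13}. Rational convexity is then obtained from the criterion of
J.~Duval, N.~Sibony and S.~Nemirovski~\cite{DS95,Ne08} by constructing
K\"ahler potentials. Polynomial convexity is obtained from the classification
of flexible Weinstein structures and the passage from Weinstein to Stein
homotopies in~\cite{CE12}.

None of these results enters our proof of
Theorems~\ref{thm:rational}--\ref{thm:sublevel}. Beyond textbook material we
quote three things: the basic modifications of $J$-convex Morse functions
\cite[Chapter 10]{CE12}, the front picture of a Legendrian handle
slide~\cite{DG09,CM19}, and J.F.P.~Hudson's theorem that concordance implies
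isotopy~\cite{Hu70}. The first two hold also for $n=2$, where the theorems
fail, and the first already underlies the results quoted in~\cite{CE15}.

The closest earlier work is due to O.~Lazarev. He discovered that a handle
slide can make an attaching sphere loose~\cite{La20a}, and
Lemma~\ref{lem:slide} is a version of his observation. Combining it with the
$h$-principles, he proved a Weinstein counterpart of
Theorem~\ref{thm:sublevel} in~\cite[Section 1.3]{La20b}. A related statement
with constant coefficients is announced in~\cite[Theorem 1.12]{CE15}.

Proposition~\ref{prop:follow} is a weak form of Murphy's theorem
(compare~\cite{Na21}), which we prove directly. The thinning of the zigzag
at the start of that proof is Murphy's idea. Following a smooth isotopy by
means of many zigzags goes back to D.~Fuchs and S.~Tabachnikov~\cite{FT97} for
knots, and to Eliashberg and N.~Mishachev~\cite{EMi09} in higher dimensions.
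We have not found the reduction of Theorem~\ref{thm:rational} to
Theorem~\ref{thm:sublevel} in the literature.

\section{Topological preliminaries}

A disc is {\em attached} to a boundary component $Y$ of a manifold if it is
embedded, has its boundary in $Y$, is transverse to $Y$, and otherwise lies in
the interior. In an isotopy of attached discs the boundary may move. A
cobordism with a Morse function and a gradient is {\em elementary} if no
trajectory joins two critical points. Tildes denote preimages in the universal
cover.

\begin{lemma}\label{lem:disc}
Let $Z$ be a connected elementary cobordism of dimension $2n\geq 6$ with lower
boundary $Y$, all of whose critical points have index $n$. Let $\Delta$ be the
stable disc of a critical point $p$. If an $n$-disc $D$ attached to $Y$ has the
same class as $\Delta$ in $H_n(\wt Z,\wt Y)$, for some lifts and orientations,
then $D$ is isotopic to $\Delta$.
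\end{lemma}

\begin{proof}
The stable discs form a basis of $H_n(\wt Z,\wt Y)$ over $\Z[\pi_1Z]$, and the
coordinates of $[D]$ are its equivariant intersection numbers with the unstable
discs. By the Whitney trick we may assume that $D$ meets the unstable disc of
$p$ transversely in one point and misses the others. After a further isotopy,
$D=\Delta$ near $p$.

The gradient flow, slowed down at the upper boundary, identifies the complement
of that boundary and of the unstable discs with $Y\times[0,\infty)$. Here
$\Delta\setminus\{p\}=\p\Delta\times[0,\infty)$, and $D$ agrees with $\Delta$
above some height $T-1$. Thus $D\cap(Y\times[0,T])$ is a concordance of
$\p\Delta\times T$. By Hudson's theorem
\cite[Theorem 2.1 and Addendum 2.1.2]{Hu70}, a smooth concordance of
codimension $\geq 3$ is isotopic, relative to one end, to the product
concordance. In our case the codimension is $n$.
\end{proof}

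The next lemma is the only additional ingredient needed for rational
convexity. For a closed ball $B\subset\R^n$ about the origin and a real
polynomial $f$, set
$$
  T:=B\times\{y\in\R^n\mid |y|\leq 1\},\qquad
  H_0:=\{(x,y)\in T\mid f(x)=0,\ df_x(y)=0\}.
$$

\begin{lemma}\label{lem:tori}
Let $W\subset\R^{2n}$, $n\geq 3$, be a domain of index at most $n$. There are
$B$ and $f$, with the zeros of $f$ in $B$ regular and interior, such that $W$
is isotopic to a domain in $\Om_0:=\Int T\setminus H_0$ whose inclusion into
$\Om_0$ satisfies {\rm (I)}.
\end{lemma}

\begin{proof}
Write $W$ as a regular neighborhood of $W_0\cup D_1\cup\dots\cup D_r$, where
$W_0$ has only handles of index $<n$ and the $D_j$ are disjoint $n$-discs
attached to it. Choose disjoint closed unit balls $B_j\subset\Int B$ with
centers $c_j$. In the interior of each take a torus of revolution
$S^1\times S^{n-2}$, the rotation being parallel to the $(x_1,x_2)$-plane. By
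polynomial approximation we find $f$ whose zero set in $B$ is regular and
consists of hypersurfaces $\Sigma_j$ that are $C^1$-close to these tori.

Along $\Sigma_j$, the gradient of $f$ is nowhere proportional to the rotation
field, which in turn is nowhere proportional to $\p/\p x_n$. So
$\nabla f:\Sigma_j\to\R^n\setminus 0$ is null-homotopic. Hence there is a
vector field $v_j$ of length $1/2$ on all of $B_j$ with $df(v_j)>0$ along
$\Sigma_j$. Pick points $a_j\in\Sigma_j$ and put
\begin{align*}
  K_j&:=\{(x,t\,v_j(x))\mid |x-c_j|^2+t^2\leq 1\},\\
  C_j&:=\{(a_j,y)\mid |y|<1,\ df_{a_j}(y)>0\}.
\end{align*}
The $K_j$ are disjoint embedded $(n+1)$-balls. The sphere $\p K_j$ lies in
$\Om_0$, because $t\neq 0$ at its points over $\Sigma_j$. The open half-ball
$C_j$ is properly embedded in $\Om_0$. It meets $\p K_j$ transversely in one
point and misses the other spheres.

Shrink $W$ into a small ball in $\Om_0$ away from all $K_j$ and $C_j$. Join
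$D_j$ to $\p K_j$ by disjoint arcs in $\Om_0\setminus W_0$ which otherwise
avoid all $D_l$, $K_l$ and $C_l$. This is possible since these sets have
codimension $\geq 2$. Replace $D_j$ by its connected sum with $\p K_j$ along
the arc. In $\R^{2n}$ this is an isotopy, namely the one which pushes $D_j$
along the arc and across $K_j$. So a thin neighborhood $W'\subset\Om_0$ of
$W_0$ and the new discs is isotopic to $W$.

Let $G$ be a local system on $\Om_0$. Since $H_n(W_0;G)=0$, a class in
$H_n(W';G)$ is determined by its coefficients on the $r$ discs. Since $C_j$ is
contractible, the $j$-th coefficient is recovered, up to sign, by the
intersection homomorphism $H_n(\Om_0;G)\to H_0(C_j;G)$. This proves (I).
\end{proof}

\section{Contact geometric preliminaries}

In this section $Y$ is a closed connected cooriented contact manifold of
dimension $2m+1\geq 5$.

\subsection{Zigzags}
We equip $J^1M$ with the contact form $dz-p\,dq$ and describe Legendrians by
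their fronts in $M\times\R$. For functions $\mu>0$ and $h$ on $M$, the map
$z\mapsto\mu z+h$ of fronts lifts to a contactomorphism, which we write as
$L\mapsto\mu L+h$. On $\R^m=\R^{m-1}\times\R$ we use coordinates $q=(x,s)$ and
$p=(y,\eta)$. A smooth family of embedded Legendrian curves in $J^1\R$,
depending on $x$, sweeps out the front of an embedded Legendrian in $J^1\R^m$.

To {\em stabilize} a Legendrian curve is to insert a small zigzag with two
cusps, going up or down, into its front. Zigzags can be slid along the curve
and past each other. So the result of several stabilizations depends, up to
Legendrian isotopy, only on the number of each kind~\cite{FT97}.

Fix a curve $\zeta\subset J^1\R$ obtained from the zero section by one
stabilization inside the cube $(-\frac14,\frac14)^3$. A {\em zigzag chart} for
a Legendrian $\La\subset Y$ is a coorientation preserving contact embedding of
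a neighborhood of $P:=[-1,1]^{2m+1}\subset J^1\R^m$ into $Y$, in which $\La$
is given by $\R^{m-1}\times\zeta$. We identify $P$ with its image. This is one
form of Murphy's loose chart. Note that the contact map
\begin{equation}\label{eq:scale}
  (x,s,y,\eta,z)\mapsto(\sqrt\sigma x,\ s,\ \sqrt\sigma y,\ \sigma\eta,\ \sigma z)
\end{equation}
gives a zigzag chart for $\R^{m-1}\times\sigma\zeta$, which shrinks to a
segment of the zero section as $\sigma\to 0$.

\subsection{Following a smooth isotopy}

\begin{prop}\label{prop:follow}
Let $\La\subset Y$ be a closed connected Legendrian with a zigzag chart $P$,
let $U\supset\La\cup P$ be open, and let $\psi_t$, $t\in[0,1]$, be any
diffeotopy of $Y$. Then there is a Legendrian isotopy
$\La_t\subset\psi_t(U)$ with $\La_0=\La$ such that $\La_1$ has a zigzag chart
in $\psi_1(U)$.
\end{prop}

The condition on $\La_t$ is open. We may therefore always begin with a
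Legendrian isotopy inside $U$, performed in a very short time.

We will reduce the proposition to motions along Reeb trajectories. Such a
motion asks us to raise the front by a function $g$ while keeping its slope
small. The following lemma does this at the price of jumps, which will then be
bridged by zigzags. A {\em box} is an embedded product $D\times[-1,1]$ with
coordinates $(x,s)$, where $D$ is a closed $(m-1)$-disc.

\begin{lemma}\label{lem:jumps}
Let $g$ be a compactly supported function on a Riemannian $m$-manifold $M$, and
let $\delta>0$. There are finitely many disjoint boxes
$B_j=D_j\times[-1,1]\subset\{g\neq 0\}$ and a function $h$, supported in
$\supp g$ and smooth away from the discs $D_j\times 0$, such that
\begin{itemize}
\item on $B_j\cap\{\pm s>0\}$ we have $h=h_j^\pm(x)$ for smooth functions
$h_j^\pm$, where $\tau_j:=h_j^+-h_j^-$ is nonnegative and vanishes near
$\p D_j$;
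\item $|h-g|,|dh|<\delta$ outside the boxes, and
$|h_j^\pm-g|,|dh_j^\pm|<\delta$ on $B_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a nondecreasing step function $u$ with $u(0)=0$ and
$|u\circ g-g|<\delta/2$, with finitely many jumps, all at nonzero regular
values of $g$. Put $h:=u\circ g$ outside thin collars of the corresponding
level sets.

Consider one collar $\Sigma\times[-1,1]$, across which $u\circ g$ increases by
$b$. Take a partition of unity $\chi_1,\dots,\chi_l$ on $\Sigma$ whose members
are supported in the interiors of discs. Choose $kl$ parallel copies of
$\Sigma$ in the collar, and let $h$ jump across them successively by
$\frac bk\chi_1,\dots,\frac bk\chi_l$, this list being repeated $k$ times.
Between two consecutive copies,
$h=\mathrm{const}+\frac bk(\chi_1+\dots+\chi_\nu)$ for some $\nu$. These
functions lie between the two values of $u\circ g$, and their differentials are
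$O(1/k)$. Take $k$ large and thicken the discs carrying the jumps to disjoint
boxes.
\end{proof}

\begin{lemma}\label{lem:Reeb}
Proposition~\ref{prop:follow} holds for a diffeotopy of the form
$\psi_t(w)=R^{t g(w)}(w)$, where $R^t$ is the Reeb flow of a contact form and
$g:Y\to\R$ vanishes near $P$. Moreover, the new zigzag chart can be found
inside $P$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We first make part of the zigzag thin. Let $|x|$ be the maximum
norm. Take a cutoff function $\chi(x)$ which equals $1$ for $|x|\leq\frac12$,
vanishes near $|x|=1$, and has partial derivatives bounded by $3$. Multiplying
the front of $\La\cap P$ by $1-(1-\sigma)\chi$ defines a Legendrian isotopy
$\La^\sigma$, $\sigma\in(0,1]$. It takes place inside $P$ because
$|y|\leq\frac34$. Put
$$
  E:=P\cap\{|x|\geq\tfrac12,\ |s|\leq\tfrac14\}.
$$
Let $M$ be the union of $\La\setminus P$ with the part of the zero section in
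$P\setminus E$. This is a connected Legendrian submanifold of $Y\setminus E$.
Let $L\subset J^1M$ be equal to $\R^{m-1}\times\zeta$ over $M\cap P$, and to
the zero section elsewhere.

We may change the contact form near $P$, without affecting $\psi_t$, so that it
is standard in the chart. The Legendrian neighborhood theorem and the Reeb flow
then give a strict contact immersion $\Phi$ of a neighborhood of
$\{p=0\}\subset J^1M$ into $Y$, extending the inclusions of $M$ and
$P\setminus E$. We have $\Phi(\sigma L)=\La^\sigma\setminus E$. Moreover,
$\Phi$ maps
$$
  M_t:=\{p=0,\ z=tg\}
$$
diffeomorphically onto $\psi_t(M)$. Hence it embeds a neighborhood $N_t$ of
$M_t\cup(P\setminus E)$ into $\psi_t(U)\setminus E$, where
$\bigcup_t\{t\}\times N_t$ is open.

It now suffices to find, for some small $\sigma$, a compactly supported
Legendrian isotopy of $\sigma L$ which lies in $N_t$ at time $t$ and is constant
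over $B_0:=\{|x|\leq\frac14,\ |s|\leq 1\}$. Its image under $\Phi$, together
with $\La^\sigma\cap E$, is the required isotopy, and \eqref{eq:scale} provides
the new chart over $B_0$.

{\bf Step 2.} Fix a metric on $M$ and $\delta>0$ such that, for all $t$, the set
$N_t$ contains the points over $\supp(g|_M)$ with $|p|,|z-tg|\leq 3\delta$.
Apply Lemma~\ref{lem:jumps} to $g|_M$.

Draw a Legendrian arc $\beta\subset J^1[-1,1]$ whose front starts along $z=0$
near $s=-1$, climbs monotonically while running back and forth between cusps at
$s=\pm\frac12$, and ends along $z=1$ near $s=1$. With sufficiently many cusps,
say $2N$, its slope $\eta$ is as small as we like. We require
$|\tau_j\eta\,ds|<\delta$ on each box $B_j$. Keeping this bound and
$0\leq z\leq 1$, add $N$ tiny downward zigzags to $\beta$. Let $\theta(s)$ be a
smooth function equal to $0$ near $-1$ and to $1$ near $1$. Shortening the
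backward branches of the front shows that $\beta-\theta$ is the zero section
with $N$ stabilizations of each kind, up to Legendrian isotopy fixed near the
ends.

{\bf Step 3.} Next we bring the zigzag into the boxes. This is where we use
$m\geq 2$. In the region $\frac14<x_1<\frac12$ of $M\cap P$ draw disjoint
snaking arcs, one for each $B_j$, each crossing the strip $|s|\leq\frac14$
exactly $2N$ times along lines $x=\mathrm{const}$. Thicken them to boxes
$B_j'$. Over $B_j'$ the Legendrian $L$ is the product of a disc with an arc
$\beta_0$ having $2N$ zigzags, alternately up and down.

Since $M\setminus B_0$ is connected, the disc theorem gives a compactly
supported diffeotopy of it carrying each $B_j'$ to $B_j$, product structures
included. (Orientations can be matched by reflecting the disc factor.) Move $L$
by the lift of this diffeotopy to $J^1M$. By Step 2 there is a Legendrian
isotopy $\beta_r$, fixed near the ends, from $\beta_0$ to
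$\beta_1=\beta-\theta$. Over $B_j$, deform further through the Legendrians with
slices $\beta_{r\rho_j(x)}$, $r\in[0,1]$, where the cutoff function $\rho_j$
equals $1$ near $\supp\tau_j$ and $0$ near $\p D_j$.

We have constructed a compactly supported isotopy, constant over $B_0$, from $L$
to a Legendrian $L'$ whose slices over $B_j$ equal $\beta-\theta$ for $x$ near
$\supp\tau_j$. After multiplication by a small $\sigma$, this isotopy lies in
$N_0$. We perform it first.

{\bf Step 4.} Define $L_t:=\sigma L'+th$ away from the sets
$\supp\tau_j\times[-1,1]\subset B_j$. Near these sets, define $L_t$ by its
slices
$$
  \bigl(\sigma+t\tau_j(x)\bigr)\beta-\sigma\theta+t\,h_j^-(x).
$$
The two definitions agree where $\tau_j=0$ and near $s=\pm1$. The slices are
embedded because $\sigma+t\tau_j>0$. So $L_t$ is a Legendrian isotopy starting
at $\sigma L'$ and supported over $\supp g$.

At the point of a slice corresponding to a point of $\beta$ with height
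$b\in[0,1]$ and slope $\eta$, we have
\begin{align*}
  z&=t\bigl((1-b)h_j^-+b\,h_j^+\bigr)+O(\sigma),\\
  p&=t\bigl((1-b)\,dh_j^-+b\,dh_j^++\tau_j\eta\,ds\bigr)+O(\sigma).
\end{align*}
Elsewhere $z=th+O(\sigma)$ and $p=t\,dh+O(\sigma)$. Thus for small $\sigma$ we
get $|p|,|z-tg|\leq 3\delta$ over $\supp g$. Over the rest of $M$ we have
$L_t=\sigma L'$. Therefore $L_t\subset N_t$ when $\sigma$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:follow}]
Composing $\psi_t$ with a contact isotopy, we may assume that it fixes the
center of $P$. After replacing $U$ by a relatively compact neighborhood of
$\La\cup P$ in $U$, we are free to replace $\psi_t$ by a uniformly close
diffeotopy. Its generating vector field $v_t$ vanishes at the center of $P$, so
by a $C^0$-small cutoff we may assume that it vanishes near the center. The
contact contraction $(q,p,z)\mapsto(\lambda q,\lambda p,\lambda^2z)$, cut off
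inside $U$, moves $P$ into this neighborhood and drags $\La$ along. So we may
assume that $v_t=0$ near $P$.

Every vector positively transverse to the contact structure is the value of some
Reeb field. Hence finitely many Reeb fields $R_1,\dots,R_l$ span $TY$, and
$v_t=\sum_\nu g_{\nu,t}R_\nu$ with functions $g_{\nu,t}$ vanishing near $P$.
Divide $[0,1]$ into $k$ equal intervals. On the one starting at $t_0$, perform
in succession the isotopies
$$
  w\mapsto R_\nu^{\,r g_{\nu,t_0}(w)/k}(w),\qquad r\in[0,1],\quad \nu=1,\dots,l.
$$
For large $k$ these are diffeotopies. This is Euler's method, with error
$O(k^{-2})$ on each interval, so their concatenation converges uniformly to
$\psi_t$. Apply Lemma~\ref{lem:Reeb} to each of them in turn, each time with the
current image of $U$.
\end{proof}

We also need the subcritical case. It follows from Gromov's $h$-principle, but
can be read off from the proposition as well.

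\begin{cor}\label{cor:subcritical}
Let $S\subset Y$ be an isotropic sphere of dimension $<m$ with trivial conformal
symplectic normal bundle. For every open $U\supset S$ and every diffeotopy
$\psi_t$ there is an isotropic isotopy $S_t\subset\psi_t(U)$ with $S_0=S$.
\end{cor}

\begin{proof}
If $\dim S=0$, take $S_t=\psi_t(S)$. Otherwise identify a neighborhood of $S$
with a neighborhood of $S\times 0$ in $T^*S\times J^1\R^l$, where $l\geq 1$. The
product of $S$ with a small Legendrian sphere through $0\in J^1\R^l$ is a closed
connected Legendrian in $U$ containing $S$. In it, replace a small annulus
$S^{m-1}\times[-1,1]$ away from $S$ by $S^{m-1}\times\sigma\zeta$. For small
$\sigma$ the result has a zigzag chart in $U$ by \eqref{eq:scale}. Apply
Proposition~\ref{prop:follow} and restrict the isotopy to $S$.
\end{proof}

\subsection{Handle slides produce zigzags}
We recall the front picture of a handle slide from
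\cite[Proposition 2.14 in the arXiv version]{CM19}; for knots it is due
to~\cite{DG09}. Let $\La$ and $\Gamma$ be components of a link of Legendrian
spheres. Suppose that in a Darboux chart the front of the link consists of the
two parallel sheets $\Gamma=\{z=0\}$ and $\La=\{z=c\}$, with $c>0$ small. Take a
small downward Reeb push-off $\Gamma'$ of $\Gamma$. Delete the parts of $\La$
and $\Gamma'$ over a ball, and join the two fronts by a cusp edge along the rim
of the hole. Then, in the result of Legendrian surgery on $\Gamma$, the new
sphere is joined to $\La$ by a Legendrian isotopy which crosses the belt sphere
once and avoids the other components.

\begin{lemma}\label{lem:slide}
A slide of $\La$ over $\Gamma$ can be performed along any homotopy class of
paths, and with either sign, so that the new sphere has a zigzag chart in $Y$.
The chart is allowed to meet $\Gamma$.
\end{lemma}

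\begin{proof}
Take a small Legendrian disc which meets $\La$ in one interior point, the two
tangent spaces being complementary in the contact hyperplane. By a contact
isotopy along the given path, move a small piece of it so that it meets $\Gamma$
in the same way. Either orientation can be prescribed there, since all germs of
parametrized Legendrian discs are contact isotopic. Generically, the resulting
disc $F$ has no other intersections with the link.

Identify a neighborhood of $\Int F\cong\R^m$ with a neighborhood of the zero
section in $J^1\R^m$, so that $\Gamma$ and $\La$ become the cotangent fibers over
$0$ and $(1,0,\dots,0)$. The Legendre transformation
$(q,p,z)\mapsto(-p,q,z-p\cdot q)$ turns them into the Legendrians with fronts
$$
  \Gamma=\{z=0\},\qquad \La=\{z=q_1\},
$$
in a neighborhood of $\{q=0,\ z=0\}$. The scaling $(q,z)\mapsto\lambda(q,z)$
preserves both. So any prescribed compact part of this model embeds into $Y$,
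and we may work in all of $J^1\R^m$.

Deform the front of $\La$ over a compact subset of $\{q_1>0\}$, keeping it above
$\Gamma$, until it equals $\{z=c\}$ over a ball. Perform the slide there. Its
path is the given one, and its sign is determined by the orientation chosen
above.

Now forget $\Gamma$. The new front consists of two sheets which cross along a
hyperplane and, on one side of it, are joined along the rim of a hole. Straighten
the part of the front between the hyperplane and the rim. Over some box
$I\times D$ the Legendrian is then the product of $D$ with an arc
$\gamma\subset J^1I$ whose two branches cross once and end in a common cusp.
This is the other standard picture of a stabilization: the Lagrangian projection
is a kink like $u\mapsto(u^2,u^3-u)$, and after a quarter turn of that plane the
front is a zigzag. So there is a contact embedding of $([-1,1]^3,\zeta)$ into
$(J^1I,\gamma)$. It extends to a zigzag chart in $J^1I\times T^*D$ by rescaling
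$x$ and multiplying $y$ by the appropriate conformal factor.
\end{proof}

\section{Complex analytic preliminaries}

\subsection{Convexity of sublevel sets}\label{sec:Runge}
In a pseudoconvex open set $\Om\subset\C^n$, the holomorphic and
plurisubharmonic hulls of a compact set coincide. Moreover, if $\rho$ is
continuous and plurisubharmonic on $\Om$, then a compact subset of $\{\rho<0\}$
has the same holomorphic hull in $\{\rho<0\}$ as in $\Om$; see
\cite[Theorems 4.3.3 and 4.3.4]{Ho90}. In particular, let $V\subset\C^n$ be a
Stein domain and $X\subset\Int V$ a sublevel set of a defining $i$-convex
function. Then $X$ equals its holomorphic hull in $\Int V$. If $V$ is a ball, it
follows that $X$ is polynomially convex.

\begin{lemma}\label{lem:container}
Every domain of index at most $n$ in $\C^n$, $n\geq 3$, can be isotoped into the
interior of a connected Stein domain $V\subset\C^n$ so that {\rm (I)} holds and
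every sublevel set $X\subset\Int V$ of a defining $i$-convex function on $V$ is
rationally convex.
\end{lemma}

\begin{proof}
Take $B$ and $f$ from Lemma~\ref{lem:tori}, and let $b$ be the radius of $B$.
The equations
$$
  \Re f(x+i\eps y)=0,\qquad \eps^{-1}\Im f(x+i\eps y)=0
$$
on $T$ extend smoothly to $\eps=0$, where they cut out $H_0$ transversely. The
submanifold $H_0$ meets $\p T$ transversely and away from the corners. So for
small $\eps>0$ their solution set is ambient isotopic to $H_0$. Hence the given
domain can be isotoped into
$$
  \Om:=\{z\in\C^n\mid |\Re z|<b,\ |\Im z|<\eps,\ f(z)\neq 0\}
$$
so that (I) holds. The function
$$
  |z|^2+|f(z)|^{-2}+(b^2-|\Re z|^2)^{-1}+(\eps^2-|\Im z|^2)^{-1}
$$
is $i$-convex and exhausting on the connected set $\Om$. Being real rational, it
has finitely many critical values. A large sublevel set $V$ is therefore a
deformation retract of $\Om$, and (I) holds for $V$.

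By the facts recalled above, $X$ equals its holomorphic hull in $\Int V$, hence
in $\Om$, hence in $\{f\neq 0\}$. Holomorphic functions on the affine variety
$\{f\neq 0\}$ are locally uniform limits of polynomials in $z$ and $1/f$. So $X$
is rationally convex.
\end{proof}

\subsection{Modifications of $J$-convex Morse functions}
Let $\phi$ be a $J$-convex Morse function. We always use its gradient with
respect to the K\"ahler metric that it defines. The following facts can be found
in~\cite{CE12}. Regular level sets are contact manifolds, and the gradient
trajectories identify open subsets of different levels by contactomorphisms.
Critical points have index $\leq n$. Attaching spheres are isotropic, with
trivial conformal symplectic normal bundle, and passing a critical point of
index $n$ changes the level by Legendrian surgery. Composing $\phi$ with a convex
increasing function changes neither its level sets nor its trajectories, and we
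do so without further mention.

We will use Propositions 10.1 and 10.10 and Theorem 10.11 of~\cite{CE12}; see
also \cite[Propositions 4.7--4.9]{CE14}.

\begin{prop}[\cite{CE12}]\label{prop:moves}
Let $Z$ be the compact cobordism between two regular levels of $\phi$, with
lower boundary $Y$. Each of the following can be achieved by deforming $\phi$
through $J$-convex functions in the interior of $Z$.
\begin{itemize}
\item[(a)] If $Z$ is elementary, the stable discs can be moved so that their
boundaries perform any given isotropic isotopy in $Y$.
\item[(b)] If $Z$ is elementary, the critical values can be put in any order,
changing the stable discs at most by an isotopy relative to $Y$.
\item[(c)] If $Z$ has no critical points and $0\leq k<n$, one can create a
critical point of index $k$ and, above it, one of index $k+1$.
\end{itemize}
\end{prop}

There are two standard consequences. First, using (a) for general position and
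then (b), the critical points can be ordered by index, with no trajectories
between points of equal index. Second, in an elementary cobordism with critical
points of index $n$, every Legendrian handle slide of $\p\Delta_j$ over
$\p\Delta_l$ can be realized. Namely, make the critical point of $\Delta_j$ the
highest by (b), and apply (a) in a level just below it. This replaces
$[\Delta_j]\in H_n(\wt Z,\wt Y)$ by $[\Delta_j]\pm\gamma[\Delta_l]$, where
$\gamma\in\pi_1Z$ is given by the path of the slide, and leaves the other classes
unchanged.

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:sublevel}]
We argue by induction over the handles of $W$, starting from the empty set.
Suppose that the union $X$ of the handles treated so far is a regular sublevel
set of a defining $J$-convex Morse function $\phi$ on $V$. Let $D$ be the core of
the next handle, of dimension $k\leq n$. We will modify $\phi$ outside $X$ so
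that the stable disc of the lowest critical point outside $X$ is isotopic to $D$
through discs attached to $\p X$. By isotopy extension and uniqueness of tubular
neighborhoods, a diffeotopy preserving $X$ then carries the next stage of $W$ to
the next sublevel set. As (I) is invariant under isotopy, the induction can
continue.

{\bf Step 1.} If $k<n$, let $V_0\subset\Int V$ be a regular sublevel set
containing $X$, $D$ and all critical points.

If $k=n$, first create a pair of critical points of indices $n-1$ and $n$ above
$D$ and above all other critical points. Order the critical points outside $X$
by index, leaving the highest one in place, and remove trajectories between those
of index $n$. Let $V_0\supset X$ be a regular sublevel set which separates those
of index $<n$ from those of index $n$.

In both cases put $Y:=\p V_0$ and $Z:=V\setminus\Int V_0$. Since $n\geq 3$, the
spaces $Y$, $Z$ and $V$ are connected and have the same fundamental group $\pi$.
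Let $Y^\circ\subset Y$ be the open set of points whose backward trajectory reaches
$\p X$. A disc in $Z$ attached to $Y^\circ$ can be prolonged along the
trajectories to a disc attached to $\p X$.

By general position, $D$ misses the stable manifolds of the critical points in
$V_0\setminus X$, because the dimensions add up to less than $2n$. Make $D$
tangent to the gradient near $\p D$, and push it up by the gradient flow, cut off
at $\p X$ and slightly above $Y$. This shows that $D$ is isotopic to the
prolongation of a disc $D'\subset Z$ attached to $Y^\circ$.

{\bf Step 2.} We modify $\phi$ in $Z$ so that the stable disc $\Delta$ of the
lowest critical point in $Z$ is isotopic to $D'$ through discs attached to $Y$,
and so that $\p\Delta$ has a zigzag chart $P$ if $k=n$.

If $k<n$, then $Z\cong Y\times[0,1]$, and we create critical points of indices $k$
and $k+1$ in it. The discs $\Delta$ and $D'$ are homotopic as maps into $(Z,Y)$.
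They are isotopic by general position, since $2k+2\leq 2n$.

Now let $k=n$ and $A:=\Z[\pi]$. The stable discs in $Z$ form a basis
$e_0,\dots,e_r$ of the left $A$-module $H_n(\wt V,\wt V_0)=H_n(\wt Z,\wt Y)$,
where $e_0$ belongs to the highest critical point. Since $D$ lay below that
point,
$$
  d:=[D']=[D]=a_1e_1+\dots+a_re_r,\qquad a_j\in A.
$$
Consider the local system given by the right module $G:=A/\sum_ja_jA$. The map
$H_n(X\cup D;G)\to H_n(W;G)$ is injective because $W$ has no handles of index
$>n$. Together with (I) and $H_{n+1}(V;G)=0$, this gives
$H_{n+1}(V,X\cup D;G)=0$. We also have $H_n(V_0,X;G)=0$. Hence both maps in
$$
  G=H_n(X\cup D,X;G)\to H_n(V,X;G)\to H_n(V,V_0;G)
$$
are injective. Their composition sends the generator of $G$ to $1\otimes d=0$. So
$G=0$, that is, $\sum_ja_jb_j=1$ for some $b_j\in A$.

Perform three rounds of handle slides, changing the basis successively by
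$$
  e_0':=e_0+\sum_{j\geq 1}a_je_j,\qquad
  e_j':=e_j-b_je_0'\quad(j\geq 1),\qquad
  e_0'':=e_0'+\sum_{j\geq 1}a_je_j'.
$$
Then $e_0''=e_0'+d-e_0'=d$. The stable disc $\Delta$ in this class was the last
one to be slid, so by Lemma~\ref{lem:slide} we can arrange that its boundary has
a zigzag chart. By Lemma~\ref{lem:disc} it is isotopic to $D'$. Make its critical
point the lowest in $Z$ by Proposition~\ref{prop:moves}(b).

{\bf Step 3.} Choose a diffeotopy $\Psi_t$ of $Z$ with $\Psi_1(\Delta)=D'$. Then
$U:=\Psi_1^{-1}(Y^\circ)$ is a neighborhood of $S:=\p\Delta$ in $Y$. If $k=n$, we
may assume that $P\subset U$. Indeed, $\zeta$ is smoothly unknotted, so $P$ can be
squeezed into any neighborhood of $S$ by a diffeotopy of $Y$ fixing $S$. We
extend this diffeotopy over a collar of $Y$, preserving $\Delta$, and precompose
$\Psi_t$ with it.

By Proposition~\ref{prop:follow} if $k=n$, and by Corollary~\ref{cor:subcritical}
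if $0<k<n$, there is an isotropic isotopy $S_t\subset\Psi_t(U)$ starting at $S$.
(For $k=0$ the sphere is empty and nothing needs to be moved.) Apply
Proposition~\ref{prop:moves}(a) to the part of $Z$ containing only the lowest
critical point. We obtain stable discs $\Delta_t$ with $\Delta_0=\Delta$ and
$\p\Delta_t=S_t$. The discs
$$
  \Psi_1\Psi_t^{-1}(\Delta_t),\qquad t\in[0,1],
$$
form an isotopy from $D'$ to $\Delta_1$, and all of them are attached to
$Y^\circ$. Prolonging them, we see that the new stable disc descends all the way
to $\p X$ and is isotopic to $D$. In particular, no trajectory leads to its
critical point from a critical point in $V_0\setminus X$. By
Proposition~\ref{prop:moves}(b) we can lower it past these points one at a time.
This completes the inductive step.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:rational} and~\ref{thm:polynomial}]
Let $W\subset\C^n$ have index at most $n$. By Lemma~\ref{lem:container} and
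Theorem~\ref{thm:sublevel}, it is isotopic to a rationally convex domain. If
$H_n(W;G)=0$ for all abelian groups $G$, then (I) holds for a large ball $V$,
since local systems on a ball are constant. By Theorem~\ref{thm:sublevel} and
Section~\ref{sec:Runge}, $W$ is then isotopic to a polynomially convex domain.

For completeness we recall the converses. If $W$ is rationally convex, its
interior is pseudoconvex. So $|z|^2-\log\operatorname{dist}(z,\p W)$ is
$i$-convex in $\Int W$ near $\p W$, and its high level sets bound Stein domains
isotopic to $W$. These have index at most $n$. If $W$ is polynomially convex, let
$W^+$ be its union with an outer collar. There is an exhausting $i$-convex Morse
function on $\C^n$ with a regular sublevel set $X$ such that
$W\subset X\subset W^+$ \cite[Theorem 2.6.11]{Ho90}. The isomorphism
$H_n(W;G)\to H_n(W^+;G)$ factors through
$H_n(X;G)\cong H_{n+1}(\C^n,X;G)=0$.
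\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flexible}]
Apply the preceding construction to $\iota_0(W)$. On the resulting convex domain
$\iota_1(W)$, the function $\phi$ has one critical point on each critical level.
For a point of index $n$, Proposition~\ref{prop:follow} gave the sphere $S_1$ of
Step 3 a zigzag chart in $Y^\circ$, and this chart descends with the sphere to
$\p X$. So all $n$-handles are attached along loose spheres, which means that
$\iota_1(W)$ is flexible. By \cite[Theorem 15.14]{CE12}, two flexible Stein
structures on a domain of dimension $2n\geq 6$ are Stein homotopic if they are
homotopic as almost complex structures. This applies to $\iota_1^*i$ and $J$.
\end{proof}

\end{document}
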